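\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\title{\bf Analytic de Sitter Vacua with Quantized Fluxes\\ and Any Number of Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct exact, locally stable dS vacua in the $\mathcal N=1$ supergravity of type IIB Calabi--Yau orientifolds at large complex structure, for arbitrary numbers of K\"ahler and complex structure moduli and arbitrary intersection numbers. The only ingredients are the tree-level K\"ahler potential, integer three-form fluxes, and exponentials of the K\"ahler moduli with constant prefactors, which we treat as free parameters. Supersymmetry breaking is not assumed to be small in either sector, and the entire mass spectrum is obtained in closed form. With one exponential per K\"ahler modulus we find dS vacua for all fluxes in an explicit family that obey one inequality. With four exponentials we find them for infinitely many fluxes at every value of the D3 tadpole, at arbitrarily weak coupling and large volume, and for every cosmological constant in the range $0<\Lambda\le\frac{9}{25}m_{3/2}^2$. Three exponentials suffice for small $\Lambda$ and large instanton actions.
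\end{abstract}

\tableofcontents

\section{Introduction}

A positive cosmological constant is the simplest account of the present acceleration of the universe, and one would like to know which ingredients of string compactifications can produce it. In the KKLT scenario \cite{KKLT} a supersymmetric AdS vacuum is uplifted by an anti-brane. This has been developed into explicit candidate vacua \cite{MMNS,Million} and into general supergravity constructions with many moduli \cite{CKLR}. It is more economical to let the F-terms of the moduli supply the positive energy. Saltman and Silverstein proposed to use for this purpose three-form fluxes that are not imaginary self-dual \cite{SS}; see \cite{KS} for a numerical study of such fluxes. Curvature conditions for F-term dS vacua and two-field examples were given in \cite{Covi1,Covi2}. Numerical single-step vacua of the STU model, one of them with integer fluxes, appeared in \cite{BRZ,DD}.

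Kallosh, Linde, Vercnocke and Wrase \cite{KLVW} turned these examples into an analytic method. They let a no-scale modulus dominate supersymmetry breaking, with the other F-terms smaller by a factor $\epsilon\ll1$. Stability then follows if the third derivatives of $W$ can be tuned to make the holomorphic block $V_{ab}$ of the mass matrix small. Their vacua have $\Lambda\lesssim\epsilon^2m_{3/2}^2$, and their type IIB examples use three moduli, continuous fluxes and moduli-dependent prefactors. They left two problems open. One is to impose flux quantization and tadpole cancellation together. The other is to find such vacua on Calabi--Yau orientifolds with many K\"ahler and complex structure moduli.

The closest later work stays at small $\epsilon$. For a single K\"ahler modulus, Marsh, Vercnocke and Wrase \cite{MVW} reduced the tuning to two parameters, starting from no-scale vacua with an extra massless field. They also gave an analytic STU family that contains examples with quantized fluxes within the tadpole bound. With one exponential $e^{-aT}$ their mechanism requires $1<a\,\re T<\sqrt2$. Gallego, Marsh, Vercnocke and Wrase \cite{GMVW} extended it to Swiss-cheese manifolds, using $\alpha'$ corrections and fluxes tuned to give $\epsilon\sim\cV^{-1/2}$. Junghans and Zagermann \cite{JZ} showed that dS extrema close to a no-scale vacuum are tachyonic unless there is an extra massless field, a correction to $K$, or a suitable coupling between the two sectors in $W$.

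In this paper we solve both problems within four-dimensional supergravity, by giving up the expansion in $\epsilon$. The construction has four steps:
\begin{enumerate}
\item[1)] We align the superpotential with the overall scaling direction in each of the two sectors, which gives a three-parameter family of exact extrema.
\item[2)] We compute the full mass matrix, with no assumption on $V_{ab}$. Its positivity follows from a few inequalities that involve neither the number of moduli nor their geometry.
\item[3)] We realize the extrema with explicit integer fluxes and constant prefactors.
\item[4)] We prove the inequalities for two classes of superpotentials. Class I has one exponential per K\"ahler modulus. Class II has three or four, and admits infinitely many fluxes at any fixed tadpole.
\end{enumerate}
Two of our tools are borrowed. Fixing the Taylor coefficients of $W$ at the vacuum and then solving for the parameters follows \cite{Covi2,KLVW}. That aligned fluxes at large complex structure give universal spectra is known for the no-scale flux potential \cite{MS,BSUW,CMPU}, where the K\"ahler moduli are not stabilized. As in \cite{KLVW}, the non-perturbative terms are postulated rather than derived, so we do not claim complete string vacua.

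Section \ref{sec:general} presents the extrema and their spectrum. Section \ref{sec:IIB} applies them to type IIB orientifolds, and section \ref{sec:disc} discusses the results. Appendix \ref{app:conv} fixes conventions, appendix \ref{app:mass} derives the mass matrix and appendix \ref{app:pos} proves the inequalities.

\section{A procedure for building dS vacua with many moduli}\label{sec:general}

We consider fields $T^I$, $I=1,\dots,n$, and $\Phi^A$, $A=0,\dots,p$, with
\begin{equation}\label{K}
V=e^K\big(|DW|^2-3|W|^2\big)\,,\qquad K=\hat K(T+\bar T)-\log\cQ(\Phi+\bar\Phi)\,.
\end{equation}
Here $e^{-\hat K}$ is any smooth homogeneous function of degree three, so the $T^I$ form a no-scale sector. The function $\cQ$ is any real quartic form, and $\cQ(\cdot,\cdot,\cdot,\cdot)$ denotes its symmetric polarization. We call a real point $T^I=\tau^I>0$, $\Phi^A=\phi^A$ \emph{admissible} if the metric $G$ is positive definite there and
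\begin{equation}\label{nu}
\nu_I\equiv-\tfrac23\,\tau^IK_I>0\qquad\text{(no sum)}\,.
\end{equation}
Homogeneity gives $\sum_I\nu_I=1$. Admissibility is unchanged by a positive rescaling of $\tau$ or $\phi$.

\subsection{Exact extrema}

Given an admissible point and a real scale $W_*\neq0$, we take
\begin{equation}\label{W}
W=W_*\left[c_0+c_2\,\frac{\cQ(\phi,\phi,\Phi,\Phi)}{\cQ(\phi)}+c_4\,\frac{\cQ(\Phi)}{\cQ(\phi)}\right]+\sum_Iw_I(T^I)\,.
\end{equation}
No term of $W$ couples $T$ to $\Phi$, or two different $T^I$ to each other. The functions $w_I$ are constrained only by
\begin{equation}\label{jets}
\sum_Iw_I(\tau^I)=3y_0W_*\,,\qquad(-2\tau^I)^j\,w_I^{(j)}(\tau^I)=3\nu_I\,y_jW_*\quad(j=1,2,3)\,.
\end{equation}
Choose three real numbers $q\neq0$, $y\neq-1$ and $b$, and define
\begin{equation}\label{zetaeta}
r=1+y\,,\qquad\zeta=-\frac{3y(r+q)}{q}\,,\qquad\eta=4y+\frac{4q(q+y)}{r}\,.
\end{equation}
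We fix the coefficients by
\begin{align}
c_0+3y_0&=\frac{\zeta+4q}{8}\,,&c_2&=1-\frac\zeta4\,,&c_4&=\frac{\zeta-4q}{8}\,,\label{cs}\\
y_1&=y\,,&y_2&=-\eta\,,&y_3&=\frac{\eta(3y+4q)-b}{r}\,.\label{ys}
\end{align}
In appendix \ref{app:mass} we show that $(\tau,\phi)$ is then an extremum of $V$, with $W=W_*$ and
\begin{equation}\label{lambda}
|D_TW|^2=3r^2|W|^2\,,\qquad|D_\Phi W|^2=4q^2|W|^2\,,\qquad\lambda\equiv\frac{\Lambda}{m_{3/2}^2}=4q^2+3r^2-3\,.
\end{equation}
The regime of \cite{KLVW,MVW} is $q\to0$, $r\to1$. We will mostly work far from it.

\subsection{The mass spectrum}

All squared masses are canonically normalized and given in units of $m_{3/2}^2$. Real and imaginary parts do not mix, and the $2(n+p+1)$ real fields split into three groups.

The first group consists of the radial directions $\delta T\propto\tau$ and $\delta\Phi\propto\phi$. Their real and imaginary parts have symmetric $2\times2$ mass matrices $\cR$ and $\cI$, with
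\begin{align}
\cR_{11}&=4r\eta-b+\eta^2-2y\eta+4y^2-4\lambda\,,\nonumber\\
\cR_{12}&=2\sqrt3\,\big[\eta(1-q)+y(2+\zeta-6q)-2\lambda\big]\,,\label{R}\\
\cR_{22}&=16q^2+24qy+12y+24y^2+\zeta^2+3y\zeta\,,\nonumber\\[2mm]
\cI_{11}&=b+\eta^2-6y\eta+12y^2\,,\nonumber\\
\cI_{12}&=2\sqrt3\,\big[\eta(1-q)-y(2+2q-\zeta)\big]\,,\label{I}\\
\cI_{22}&=4+4q^2+24qy+6y^2+\zeta^2-(4+3y)\zeta\,.\nonumber
\end{align}
The second group consists of the other $p$ directions in the $\Phi$ sector. They are degenerate, with
\begin{equation}\label{mPhi}
m_\re^2=\tfrac19(4-\zeta)(4-\zeta+9y)\,,\qquad m_\im^2=\lambda+\tfrac1{36}(4+2\zeta+9y)^2+\tfrac34y^2\,.
\end{equation}
The third group consists of the other $n-1$ directions in the $T$ sector. Let $\mu$ run over the eigenvalues of $G^{-1}M$ on the subspace orthogonal to $\tau$, where
\begin{equation}\label{M}
M_{IJ}=\frac{3\nu_I}{4(\tau^I)^2}\,\delta_{IJ}\,.
\end{equation}
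By \eqref{nu} every $\mu$ is positive, and each gives a pair of masses
\begin{equation}\label{mT}
m_\re^2=2\lambda+(2y+\eta\mu)^2+(4r\eta-b)\mu\,,\qquad m_\im^2=\eta^2\mu^2+b\mu\,.
\end{equation}

The geometry enters the spectrum only through the positive numbers $\mu$. We can therefore read off a criterion that is the same for all models. \emph{For any $n$, $p$, $\hat K$ and $\cQ$ and any admissible point, all scalars have strictly positive squared masses if}
\begin{equation}\label{stab}
\lambda\ge0\,,\qquad-\tfrac49<y<0\,,\qquad\zeta<0\,,\qquad0<b<4r\eta\,,\qquad\cR>0\,,\qquad\cI>0\,.
\end{equation}

\subsection{Implementation}\label{sec:lines}

We need two sets of solutions of \eqref{stab}. Both are verified in appendix \ref{app:pos}, and both have $c_2>0$ and $c_4>0$.

The first lies on the Minkowski curve $\lambda=0$, which we parametrize by
\begin{equation}\label{kline}
q=-\frac{3k}{3+k^2}\,,\qquad y=-\frac{2k^2}{3+k^2}\,,\qquad x\equiv-\frac\eta y=\frac{6+12k+4k^2}{3-k^2}\,.
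\end{equation}
On this curve \eqref{stab} holds in the two cases
\begin{align}
b&=2r\eta\,,&&0<k\le0.52\,,\label{caseA}\\
b&=\tfrac{15}{4}r\eta\,,&&0.70\le k\le0.71\,.\label{caseB}
\end{align}
The inequalities other than $\lambda\ge0$ are open conditions. Any compact segment of these curves can thus be \emph{lifted} to all sufficiently small $\lambda>0$ without losing stability, by keeping $y$ fixed, setting $q=-\frac12\sqrt{\lambda+3-3r^2}$ and varying $b$ continuously.

The second set reaches large values of the cosmological constant:
\begin{equation}\label{dSline}
q=-\frac35\,,\qquad r=\sqrt{\frac{13}{25}+\frac\lambda3}\,,\qquad b=5\,,\qquad0\le\lambda\le\frac9{25}\,.
\end{equation}

\section{Examples in type IIB orientifolds}\label{sec:IIB}

Consider an O3/O7 orientifold with $h^{1,1}_+=n$, $h^{1,1}_-=0$ and $h^{2,1}_-=p$, whose complex structure moduli $U^i$ have a large complex structure limit. At leading order
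\begin{equation}\label{KIIB}
K=-2\log\cV(T+\bar T)-\log(S+\bar S)-\log\big[\kappa_{ijk}(U+\bar U)^i(U+\bar U)^j(U+\bar U)^k\big]\,,
\end{equation}
up to a constant. This is \eqref{K} with $\Phi=(S,U^i)$ and $\cQ=S\,\kappa_{ijk}U^iU^jU^k$. If $\tau^I$ is the volume of a divisor $D_I$ and the K\"ahler class is $\sum_I\omega_I[D_I]$, then $\nu_I=\omega_I\tau^I/3\cV$. Condition \eqref{nu} thus says that the K\"ahler class is a positive combination of the divisors that appear in $W$.

We use the Gukov--Vafa--Witten superpotential \cite{GVW,GKP} with $F_3$ quanta $e_0,m^i$ and $H_3$ quanta $h_i,h^0$, and add exponentials with constant prefactors and exponents $a_{Ij}>0$:
\begin{equation}\label{WIIB}
W=e_0+\tfrac12\kappa_{ijk}m^iU^jU^k+S\Big(h_iU^i+\tfrac16h^0\kappa_{ijk}U^iU^jU^k\Big)+\sum_{I,j}A_{Ij}\,e^{-a_{Ij}T^I}\,.
\end{equation}
The fluxes carry the D3 charge\footnote{These are the leading terms of eqs.\ (2.18) and (2.20) of \cite{CMPU}, with axio-dilaton $iS$, $z^i=iU^i$ and $(f_0^B,f_A^i,h_i^B,h_A^0)=(e_0,-m^i,h_i,h^0)$. Imaginary self-dual fluxes have $N>0$.}
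\begin{equation}
N=e_0h^0+m^ih_i\,.
\end{equation}

\subsection{Constructing dS extrema from integer fluxes}

Pick an integer vector $v^i$ in the interior of the large complex structure cone, where the metric is positive and $\kappa\equiv\kappa_{ijk}v^iv^jv^k>0$. For positive integers $m,h$ and any integer $N$, set
\begin{equation}\label{flux}
m^i=m\,v^i\,,\qquad h_i=h\,\kappa_{ijk}v^jv^k\,,\qquad h^0=1\,,\qquad e_0=N-mh\kappa\,.
\end{equation}
These fluxes are integers and have D3 charge exactly $N$.\footnote{If even quanta are required \cite{FP}, one doubles all of $W$. This leaves the vacuum in place and gives the charge $4N$, which is the general value for even quanta.} It is useful to define
\begin{equation}
\rho\equiv-\frac{e_0}{mh\kappa}=1-\frac{N}{mh\kappa}\,.
\end{equation}
At $\phi=(s,u\,v^i)$ we have
\begin{equation}
\frac{\cQ(\phi,\phi,\Phi,\Phi)}{\cQ(\phi)}=\frac{\kappa_{ijk}v^iU^jU^k}{2\kappa u^2}+\frac{S\,\kappa_{ijk}v^iv^jU^k}{2\kappa su}\,.
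\end{equation}
Hence the non-constant flux terms in \eqref{WIIB} agree with those in \eqref{W} if
\begin{equation}\label{vevs}
u=\sqrt{\frac{12\,h\,c_4}{c_2}}\,,\qquad s=\frac{m\,u}{2h}\,,\qquad W_*=\frac{m\kappa u^2}{c_2}\,.
\end{equation}
The constant terms agree if $e_0=W_*c_0$, which by \eqref{cs} reads
\begin{equation}\label{match}
\rho=\frac{12c_4}{c_2^2}\left(3y_0-\frac{\zeta+4q}{8}\right).
\end{equation}
It remains to solve \eqref{jets} and \eqref{match} at a point that obeys \eqref{stab}.

\subsection{Class I: dS vacua with one exponential per modulus}

Here $w_I=A_Ie^{-a_IT^I}$, so that \eqref{WIIB} is the KKLT superpotential with nothing added. The result is the following.

\emph{Suppose that $\tau^I=1/a_I$ is admissible and that the fluxes \eqref{flux} satisfy}
\begin{equation}\label{classI}
0<-e_0\le\tfrac13\,mh\kappa\,.
\end{equation}
\emph{Then for every sufficiently small $\lambda\ge0$ there are real prefactors $A_I$ for which $V$ has a minimum with $\Lambda=\lambda m_{3/2}^2$ and all scalars massive.}

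To prove this, let $x=-\eta/y$ and set
\begin{equation}
\tau^I=\frac{x}{2a_I}\,,\qquad A_I=\frac{3y}{x}\,e^{x/2}\,\nu_IW_*\,.
\end{equation}
Then \eqref{jets} holds with $y_j=x^{j-1}y$ for $j=0,\dots,3$. By \eqref{zetaeta} and \eqref{lambda}, this agrees with \eqref{ys} for
\begin{equation}
b=\eta\,\big(2r-\lambda/y\big)\,.
\end{equation}
At $\lambda=0$ we are in the stable case \eqref{caseA}, and \eqref{match} becomes
\begin{equation}\label{rhok}
\rho=\frac{3k^2}{(2-k)^2(3+3k+k^2)}\left(9-3k-k^2-\frac{24k}{x}\right).
\end{equation}
The right-hand side tends to zero as $k\to0$ and exceeds $0.35$ at $k=0.52$. Given $0<\rho\le\frac13$, choose $k_1>0$ at which it is smaller than $\rho$, and lift the segment $[k_1,0.52]$ as in section \ref{sec:lines}. For small $\lambda$ the lifted segment is stable, and the right-hand side of \eqref{match} is still below $\rho$ at one end and above it at the other. The intermediate value theorem gives the vacuum.

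For $k\to0$ we have $a_I\tau^I\to1$ and $\cR_{22}\to0$. This is the approximately no-scale regime of \cite{MVW}, with the extra light field required by \cite{JZ}. But the fluxes need not be tuned towards this limit. For example, \eqref{rhok} gives $\rho=245/741<\frac13$ at $k=\frac12$. The choice $e_0=-mh\kappa/3$ therefore has a vacuum with $\frac12<k<0.52$, where $|D_\Phi W|>0.9|W|$ and $a_I\tau^I\approx2.4$. This lies well outside the perturbative window $a\tau<\sqrt2$.

In this class $N\ge\frac23mh\kappa$, so the tadpole limits how large $s$ and $u$ can be. The next class removes this restriction.

\subsection{Class II: dS vacua at any tadpole}\label{sec:classII}

With four exponentials the solution is completely explicit.

\emph{Take any fluxes \eqref{flux}, any admissible $\tau$, any four distinct exponents for each $T^I$, and any $0\le\lambda\le\frac9{25}$. Then for the prefactors \eqref{pref} below, $V$ has a minimum at $T=\tau$, $S=s$, $U^i=uv^i$ with $\Lambda=\lambda m_{3/2}^2$ and all scalars massive.}

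Indeed, take $(q,r,b)$ from \eqref{dSline}, $(s,u,W_*)$ from \eqref{vevs}, and solve the linear equation \eqref{match} for $y_0$. With $x_{Ij}=2a_{Ij}\tau^I$, the conditions \eqref{jets} follow from
\begin{equation}\label{vander}
\sum_jA_{Ij}\,e^{-x_{Ij}/2}\,(x_{Ij})^l=3\nu_I\,y_lW_*\,,\qquad l=0,1,2,3\,.
\end{equation}
This is a Vandermonde system, with solution
\begin{equation}\label{pref}
A_{Ij}=3\nu_IW_*\,e^{x_{Ij}/2}\;\frac{y_3-\sigma_1y_2+\sigma_2y_1-\sigma_3y_0}{\prod_{j'\neq j}(x_{Ij}-x_{Ij'})}\,,
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric polynomials in the three $x_{Ij'}$ with $j'\neq j$.

Now fix $N$, for instance to the value that cancels the tadpole without mobile D3-branes. The integers $m$ and $h$ remain free, and \eqref{vevs} gives $u\propto\sqrt h$ and $g_s^{-1}=s\propto m/\sqrt h$. We obtain infinitely many flux choices with the same tadpole, in which $g_s^{-1}$, $u$ and $\cV$ can be made large independently. Infinitely many of them are inequivalent under dualities, since $S$ takes infinitely many values in its fundamental domain.

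As an illustration, $\lambda=\frac9{25}$ gives
\begin{gather}
U^i=\sqrt{\frac{22h}{7}}\;v^i\,,\qquad S=m\sqrt{\frac{11}{14h}}\,,\qquad W_*=\frac{440}{147}\,mh\kappa\,,\\
(y_0,y_1,y_2,y_3)=\Big(\frac{147\rho-143}{1320},\,-\frac15,\,-\frac85,\,-\frac{49}{4}\Big)\,.
\end{gather}
The spectrum is shown in table \ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Directions&Real parts&Imaginary parts\\
\hline
two radial&$\begin{pmatrix}51&38\sqrt3\\38\sqrt3&184\end{pmatrix}$&$\begin{pmatrix}249&138\sqrt3\\138\sqrt3&232\end{pmatrix}$\\
\hline
$p$ others in $(S,U^i)$&$28$&$12$\\
\hline
$n-1$ others in $T^I$&$64\mu^2-29\mu+22$&$64\mu^2+125\mu$\\
\hline
\end{tabular}
\caption{\small Exact squared masses for $\Lambda=\frac9{25}m_{3/2}^2$, in units of $m_{3/2}^2/25$. The two matrices have determinants $5052$ and $636$.}\label{tab}
\end{table}

One exponential can be dropped when the $a_{Ij}\tau^I$ are large. \emph{There are constants $\lambda_0>0$ and $x_0$, independent of the compactification, such that three distinct exponents per modulus suffice whenever $0\le\lambda\le\lambda_0$, all $x_{Ij}\ge x_0$ and $mh\kappa\ge500|N|$.}

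To see this, solve \eqref{vander} for $l=1,2,3$ only. Then $y_0$ is no longer free:
\begin{equation}
y_0=\sum_I\nu_I\,\frac{y_3-\sigma_1^Iy_2+\sigma_2^Iy_1}{\sigma_3^I}\,,
\end{equation}
where the $\sigma^I_l$ are built from $x_{I1},x_{I2},x_{I3}$. On the lifts of the segment \eqref{caseB} this tends to zero uniformly as $x_0\to\infty$. For $y_0=\lambda=0$, the right-hand side of \eqref{match} is \eqref{rhok} without the term $24k/x$. It is below $0.9975$ at $k=0.70$ and above $1.02$ at $k=0.71$. Since $|\rho-1|\le0.002$, the intermediate value theorem applies once $\lambda_0$ is small and $x_0$ is large. This again covers infinitely many fluxes for each $N$.

\subsection{Relation to string theory and further models}\label{sec:string}

All our minima are non-degenerate. Those with $\Lambda>0$ therefore persist for an open set of complex prefactors, and under a sufficiently weak dependence of the prefactors on $S$ and $U$.

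The four-exponential vacua also survive the corrections to \eqref{KIIB} and to the periods. Fix $\lambda>0$, $v$ and the ray of $\tau$, and use the variables $T^I/\tau^I$, $S/s$ and $U^i/u$. In these variables $K$, up to a constant, and the Taylor coefficients of $W/W_*$ through third order are independent of $m$, $h$, $N$, the exponents and the volume. The exact periods \cite{CMPU} change $W/W_*$ by $\mathcal O(u^{-1})$ and $K$ by $\mathcal O(u^{-3})$. The $\alpha'^3$ term \cite{BBHL} changes $K$ by $\mathcal O(s^{3/2}/\cV)$. The same estimates hold for their derivatives. We restore the extremum in two steps.
\begin{enumerate}
\item[1)] Hold $T=\tau$ and the values of $w_I$, $w_I'$ and $w_I'''$ fixed. The equations $\partial_\Phi V=0$ do not contain $w_I''$, and their Jacobian is a principal block of a positive mass matrix. They have a nearby solution by the implicit function theorem.
\item[2)] The equation $\partial_{T^I}V=0$ is affine in $w_I''$ and contains no other $w_J''$. The coefficient is $e^K\bar F^I\approx-2r\tau^Ie^KW_*\neq0$, so a small complex shift of $w_I''$ solves it.
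\end{enumerate}
Four exponentials can realize the new Taylor coefficients. The mass matrix and $\Lambda/m_{3/2}^2$ change by small amounts and stay positive once $h$ and $\cV/s^{3/2}$ are large enough. These requirements are compatible with $g_s\to0$ at fixed $N$.

The construction extends in two directions. First, section \ref{sec:general} allows any quartic form, so it also applies to the leading K\"ahler potential of F-theory fourfolds at large complex structure \cite{MS,MPW}; we have not analyzed flux quantization there. Second, the derivation of \eqref{mT} uses the $\Phi$ sector only through $\lambda$ and the number $K_A\bar F^A/\bar W=4q$. Take any extremum with one no-scale modulus and $W=W_0(\Phi)+w(T)$, with an arbitrary $\Phi$ sector, at which this number and $y_1,y_2,y_3$ are real. Through \eqref{jets} it extends to any $\hat K$ with any number of moduli, and the additional masses are \eqref{mT}.

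Several things needed for a string vacuum are not shown here. We have not established that the required divisors support the non-perturbative effects, nor computed the prefactors. Our solutions need prefactors that are adjusted for each flux choice and grow like $W_*e^{a\tau}$, up to powers of $a\tau$. Large volume at fixed $a\tau$ requires small exponents, as in \cite{BRZ,KLVW}. If instead $a\tau$ is large, the higher derivatives of $w_I$ are large and the minimum is narrow; we make no claim about its lifetime. Open string moduli and the ten-dimensional backreaction of the fluxes are not included.

\section{Discussion}\label{sec:disc}

We have found F-term dS vacua that are exact in the supersymmetry breaking parameters and stable for any number of moduli. The tuning of the matrix $V_{ab}$ in \cite{KLVW} is replaced by the inequalities \eqref{stab} for three real numbers. These can be met with integer fluxes and constant prefactors. The ratio $\Lambda/m_{3/2}^2$ can be arbitrarily small, but it can also be as large as $0.36$. Since $V\to0$ at infinite volume, the dS vacua are metastable.

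Leaving the nearly no-scale regime is what reconciles quantization with the tadpole. The D3 charge is the difference between the squared norms of the imaginary self-dual and anti-self-dual parts of the flux, and the latter part is measured by the F-terms of the flux superpotential (see e.g.\ \cite{GMVW}). When these F-terms are small, $N$ is close to the total squared norm, so scaling up the fluxes to make them integers soon violates the tadpole bound. In Class II the two parts have almost equal norms at large $mh$, and both can grow at fixed $N$.

The main remaining task is to compute the prefactors in a specific compactification and compare them with the values required here. Class I is the natural place to begin, because it needs one non-perturbative effect per divisor and only the inequality \eqref{classI} on the fluxes.

\appendix

\section{Conventions}\label{app:conv}

We set $M_P=1$, $F_a=D_aW=W_a+K_aW$ and $m_{3/2}^2=e^K|W|^2$. In the appendices we rescale so that $e^K=W=1$ at the extremum. With kinetic term $-G_{ab}\,\partial X^a\partial\bar X^b$, a term $m^2\beta^2$ in $V$, for a real displacement $\beta$ along a unit vector, corresponds to the squared mass $m^2$.

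Let $X^a$ denote the fields of either sector and $t^a=X^a+\bar X^a$. In that sector $e^{-K}$ is homogeneous in $t$ of degree $d=3$ or $d=4$. Hence $G_{ab}=K_{ab}$ and
\begin{equation}\label{euler}
t^aK_a=-d\,,\qquad t^bK_{ab}=-K_a\,,\qquad t^cK_{abc}=-2K_{ab}\,,\qquad t^eK_{abce}=-3K_{abc}\,.
\end{equation}
It follows that
\begin{equation}\label{E}
V=e^KE\,,\qquad E=4|W|^2+\sum_{\rm sectors}\Big[G^{ab}W_a\bar W_b-2\,\re\big(\bar W\,t^aW_a\big)\Big]\,.
\end{equation}
A vector $e^a$ is called transverse if $K_ae^a=0$, that is, if it is orthogonal to $t$.

\section{Derivation of the mass matrix}\label{app:mass}

The gradient and Hessian of $V$ involve at most three derivatives of $W$. We may therefore replace $\sum_Iw_I$ by $\sum_I\nu_If(T^I/\tau^I)$, where $f$ is the cubic polynomial with $(-2)^jf^{(j)}(1)=3y_j$ for $j=0,\dots,3$.

\subsection{Decoupling}

Consider one sector on its radial line, $T=\xi\tau$ or $\Phi=\sigma\phi$ with $\xi,\sigma$ complex, and let the fields of the other sector be arbitrary. On this line both $W_a$ and $t^bW_{ab}$ are proportional to $K_a$. A transverse variation then leaves $K$, $W$ and $t^aW_a$ unchanged at first order. The same holds for $G^{ab}W_a\bar W_b$, because its variation is a combination of $t^aW_{ab}e^b$, its conjugate, and $t^at^bK_{abc}e^c=2K_ce^c$.

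So the transverse derivatives of $V$ vanish identically on the radial line. In particular they vanish at $(\tau,\phi)$, and the Hessian does not mix the transverse directions of a sector with its radial direction or with the other sector.

\subsection{Radial directions}

When $W_a\propto K_a$ we have $G^{ab}W_a\bar W_b=|t^aW_a|^2/d$. On $T=\xi\tau$, $\Phi=\sigma\phi$ this gives
\begin{equation}
V=\frac{E}{(\re\,\xi)^3(\re\,\sigma)^4}\,,\qquad E=|F|^2+6\,\re(\bar WY)+3|Y|^2\,,
\end{equation}
where
\begin{equation}
W=f(\xi)+c_0+c_2\sigma^2+c_4\sigma^4\,,\qquad Y=-\tfrac23(\re\,\xi)f'\,,\qquad F=2W-(\re\,\sigma)W_\sigma\,.
\end{equation}
For real displacements $\xi=1+\alpha$, $\sigma=1+\beta$, eqs.\ \eqref{cs} and \eqref{ys} give, to second order,
\begin{align}
W&=1-\tfrac32y\alpha+(2-2q)\beta-\tfrac38\eta\alpha^2+\tfrac12(2+\zeta-6q)\beta^2\,,\nonumber\\
Y&=y+\big(y+\tfrac12\eta\big)\alpha+\big(\tfrac12\eta+\tfrac18y_3\big)\alpha^2\,,\\
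F&=2q-3y\alpha+(4q-\zeta)\beta-\tfrac34\eta\alpha^2-\tfrac32(\zeta-4q)\beta^2\,.\nonumber
\end{align}
At zeroth order $V=4q^2+6y+3y^2$, which is \eqref{lambda}. The first-order term of $V$ is
\begin{equation}
3\big[r\eta-4ry-4q(q+y)\big]\alpha-4\big[q\zeta+3y(r+q)\big]\beta\,,
\end{equation}
which vanishes by \eqref{zetaeta}. If $E_2$ is the second-order part of $E$, the second-order part of $V$ is then $V_2=E_2-\lambda(3\alpha^2+12\alpha\beta+6\beta^2)$, or
\begin{align}
V_2={}&\tfrac34\big[4y^2+(4-4q-y)\eta+ry_3+\eta^2-4\lambda\big]\alpha^2+6\big[\eta(1-q)+y(2+\zeta-6q)-2\lambda\big]\alpha\beta\nonumber\\
&+\big[(4q-\zeta)^2-6q(\zeta-4q)+3y(2+\zeta-6q)-6\lambda\big]\beta^2\,.\label{V2R}
\end{align}
Since $W$ has real coefficients, $V$ is even under $(\xi,\sigma)\to(\bar\xi,\bar\sigma)$. The imaginary directions are therefore stationary and do not mix with the real ones. For $\xi=1+i\alpha$, $\sigma=1+i\beta$ we have
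\begin{align}
W&=1+i\big[-\tfrac32y\alpha+(2-2q)\beta\big]+\tfrac38\eta\alpha^2-\tfrac12(2+\zeta-6q)\beta^2\,,\nonumber\\
Y&=y+\tfrac i2\eta\alpha-\tfrac18y_3\alpha^2\,,\\
F&=2q+i\big[-3y\alpha+(2+2q-\zeta)\beta\big]+\tfrac34\eta\alpha^2+\tfrac12(\zeta-4)\beta^2\,,\nonumber
\end{align}
and hence
\begin{align}
V_2={}&\tfrac34\big[12y^2+(4q-3y)\eta-ry_3+\eta^2\big]\alpha^2+6\big[\eta(1-q)-y(2+2q-\zeta)\big]\alpha\beta\nonumber\\
&+\big[(2+2q-\zeta)^2+2q(\zeta-4)-3y(2+\zeta-6q)\big]\beta^2\,.\label{V2I}
\end{align}
The metric is $G_{\xi\xi}=\frac34$, $G_{\sigma\sigma}=1$, so \eqref{V2R} equals $\frac34\cR_{11}\alpha^2+\sqrt3\,\cR_{12}\alpha\beta+\cR_{22}\beta^2$, and likewise for \eqref{V2I} and $\cI$. Substituting $ry_3=\eta(3y+4q)-b$ and $q\zeta=-3y(r+q)$ gives \eqref{R} and \eqref{I}.

\subsection{Transverse directions}

Let $e$ be a real transverse unit vector in one sector, and suppose that at the extremum
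\begin{equation}\label{zs}
W_a=z_1K_a\,,\qquad W_{ab}e^b=z_2\,G_{ab}e^b\,,\qquad t^cW_{abc}e^b=z_3\,G_{ab}e^b\,.
\end{equation}
Under $\delta X=(\beta+i\chi)e$ we have $\delta t=2\beta e$, and \eqref{euler} gives
\begin{equation}
K_a\,\delta G^{ab}\,G_{bc}e^c=-4\beta+\mathcal O(\beta^2)\,,\qquad K_a\,\delta G^{ab}\,K_b=4\beta^2+\mathcal O(\beta^3)\,,
\end{equation}
where only the inverse metric is varied. To second order we then find
\begin{align}
\delta K&=2\beta^2\,,\qquad\re\,\delta W=\tfrac12z_2(\beta^2-\chi^2)\,,\qquad\re\,\delta(t^aW_a)=2z_2\beta^2+\tfrac12z_3(\beta^2-\chi^2)\,,\nonumber\\
\delta\big(G^{ab}W_a\bar W_b\big)&=z_2^2(\beta^2+\chi^2)+(4z_1^2-8z_1z_2)\beta^2-z_1z_3(\beta^2-\chi^2)\,.
\end{align}
The two sectors have $z_1=y$ and $z_1=q-1$, so $\re\,\delta W$ enters \eqref{E} with the coefficient $2[4+3y+4(q-1)]=2(3y+4q)$. Collecting terms,
\begin{equation}\label{master}
m_\re^2=2\lambda+(z_2-2z_1)^2-4(1+z_1)z_2-\Delta\,,\qquad m_\im^2=z_2^2+\Delta\,,
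\end{equation}
with $\Delta=(1+z_1)z_3-(3y+4q)z_2$. For a general transverse displacement the same computation applies with $z_2,z_3$ replaced by the symmetric operators defined by \eqref{zs}. In both sectors these operators commute, so their common eigenvectors diagonalize the mass matrix.

In the $T$ sector, \eqref{jets} gives $W_{IJ}=-\eta M_{IJ}$ and $t^LW_{IJL}=-y_3M_{IJ}$. Since $M_{IJ}t^J=G_{IJ}t^J$, the operator $G^{-1}M$ preserves the transverse subspace. Thus $z_2=-\eta\mu$, $z_3=-y_3\mu$ and $\Delta=b\mu$, and \eqref{master} becomes \eqref{mT}.

In the $\Phi$ sector, transverse vectors satisfy $\cQ(\phi,\phi,\phi,e)=0$ and $\cQ(\phi,\phi,e,e')=-\frac13\cQ(\phi)\,G(e,e')$. Every transverse vector therefore obeys \eqref{zs}, with
\begin{equation}
z_2=-\tfrac13(2c_2+12c_4)=2q-\tfrac13(2+\zeta)\,,\qquad z_3=-16c_4=8q-2\zeta\,.
\end{equation}
Using \eqref{zetaeta} we get $\Delta=6yr+(y+\frac43q)(2+\zeta)$, and \eqref{master} becomes \eqref{mPhi}.

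\section{Positivity of the mass matrix in Classes I and II}\label{app:pos}

\subsection{The Minkowski curve}

Let $0<k\le\frac34$ and $b=\theta\,r\eta$ with $0<\theta<4$. Define
\begin{equation}
D=3+k^2\,,\qquad J=3+3k+k^2\,,\qquad L=\frac{r\eta}{y^2}=\frac3{k^2}+\frac6k+2\,.
\end{equation}
On the curve \eqref{kline} we have $-\frac13<y<0$ and
\begin{equation}
\zeta=-\frac{2k(3-3k-k^2)}{D}<0\,,\qquad c_2=\frac{(2-k)J}{2D}>0\,,\qquad c_4=\frac{kJ}{4D}>0\,.
\end{equation}
Only the last two conditions in \eqref{stab} remain. The matrix entries are
\begin{align}
\cR_{11}&=y^2\big[(4-\theta)L+x^2+2x+4\big]\,,&\cI_{11}&=y^2\big[\theta L+x^2+6x+12\big]\,,\nonumber\\
\cR_{12}&=\frac{4\sqrt3\,|y|\,kJ^2}{D(3-k^2)}\,,&\cI_{12}&=\frac{2\sqrt3\,|y|\,J}{D}\,(x+2-2k)\,,\\
\cR_{22}&=\frac{4k^2(9+k^2)J}{D^2}\,,&\cI_{22}&=\frac{4J(J-3k^2+4k^3+k^4)}{D^2}\,.\nonumber
\end{align}
The diagonal entries are positive. Since $x+1>3J/(3-k^2)$ and $J<6$,
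\begin{equation}
\frac{\cR_{12}^2}{y^2\,\cR_{22}}=\frac{12J^3}{(3-k^2)^2(9+k^2)}<\frac{9J^2}{(3-k^2)^2}<(x+1)^2<\frac{\cR_{11}}{y^2}\,,
\end{equation}
so $\cR>0$. The condition $\det\cI>0$ reads
\begin{equation}\label{Icond}
\theta L>\Gamma_C\equiv C(x+2-2k)^2-x^2-6x-12\,,\qquad C=\frac{3J}{J-3k^2+4k^3+k^4}\,.
\end{equation}
From $J\ge3$ and $3k^2-4k^3\le\frac14$ we get $C\le\frac{36}{11}$. For $k\ge0.7$ we have $k^2+4k>3$, and so $C\le3$. We replace $C$ by the relevant constant bound. The Taylor series $x=2+4k+\dots$ has positive coefficients, so $x\ge2+4k$ and $x'\ge4$. For constant $C\ge3$ this implies
\begin{equation}
\frac{d\Gamma_C}{dk}=2C(x+2-2k)(x'-2)-(2x+6)x'\ge x'(x-6k)>0\,.
\end{equation}
As $L$ decreases with $k$, it is enough to check \eqref{Icond} at the right endpoints:
\begin{align}
k&=0.52:&x&=4.8804\ldots\,,&\Gamma_{36/11}&<47<49<2L\,,\\
k&=0.71:&x&=6.6254\ldots\,,&\Gamma_3&<60.5<61<\tfrac{15}4L\,.
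\end{align}
This proves \eqref{stab} in the cases \eqref{caseA} and \eqref{caseB}.

\subsection{The de Sitter line}

On the line \eqref{dSline} write $r=0.8-\delta$, so that $0\le\delta<0.08$. Then, exactly,
\begin{equation}
y=-0.2-\delta\,,\qquad\zeta=-0.2+5\delta^2\,,\qquad r\eta=1.28+4\delta^2\,,\qquad\lambda=0.36-4.8\,\delta+3\delta^2\,.
\end{equation}
Hence $-\frac49<y<0$, $\zeta<0$, $4r\eta\ge5.12>b$ and $c_2,c_4>0$. Multiplying through by $r$ shows that
\begin{equation}
1.6+2\delta\le\eta\le1.6+2.7\delta\,.
\end{equation}
Substitution in \eqref{R} and \eqref{I} gives
\begin{align}
\cR_{11}&\ge2.04+24\delta\,,\qquad\cR_{22}\ge7.2\,,\qquad\cI_{11}\ge9.96+23.2\,\delta\,,\nonumber\\
\cI_{22}&=9.28+16.2\,\delta-13\delta^2+15\delta^3+25\delta^4\ge9.28+15\delta\,,\nonumber\\
0<\frac{\cR_{12}}{2\sqrt3}&=1.6\,\eta-1.8+4.2\,\delta-7\delta^2-5\delta^3\le0.76+8.52\,\delta\,,\\
0<\frac{\cI_{12}}{2\sqrt3}&=1.6\,\eta+(0.2+\delta)(1-5\delta^2)\le2.76+5.32\,\delta\,.\nonumber
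\end{align}
Therefore
\begin{equation}
\det\cR\ge7.7+17\delta-872\,\delta^2>2\,,\qquad\det\cI\ge1+12\delta+8\delta^2>0\,,
\end{equation}
and \eqref{stab} holds on the whole line.

\end{document}
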